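# A martingale proof of the dimension-free estimates for discrete Gaussians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirek, Szarek and Wróbel proved dimension-free maximal, variation, oscillation and jump inequalities on $\ell^p(\mathbb Z^d)$, $1<p<\infty$, for convolution with normalized sampled Gaussians. We give a short proof of their full theorem. By Jacobi's triple product, the discrete Gaussian is the law of a lazy random walk whose random set of steps grows with the scale. Once these sets are fixed, the operators are averages of a martingale on a finite cube. Jensen's inequality then transfers martingale inequalities to the discrete Gaussians with no loss in the constant. In particular, the maximal inequality holds with the optimal constant $p/(p-1)$.

## 1. Introduction

For $t>0$ and bounded $f:\mathbb Z^d\to\mathbb C$, let
$$
g_t(n)=\frac{e^{-\pi|n|^2/t}}{\sum_{k\in\mathbb Z^d}e^{-\pi|k|^2/t}},\qquad G_tf=g_t*f .
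$$
For a family $z=(z_t)$ of complex numbers indexed by a set of reals, and a fixed sequence of indices $I=(I_0<\dots<I_J)$, define the variation and the oscillation by
$$
V^r(z)=\sup_{n,\ t_0<\dots<t_n}\Big(\sum_{j=1}^n|z_{t_j}-z_{t_{j-1}}|^r\Big)^{1/r},
\qquad
O_I(z)=\Big(\sum_{j=0}^{J-1}\ \sup_{I_j\le t<I_{j+1}}|z_t-z_{I_j}|^2\Big)^{1/2}.
$$
Let $N_\lambda(z)$ be the supremum of those $n$ for which there are indices $s_1<t_1\le s_2<t_2\le\dots\le s_n<t_n$ with $|z_{t_j}-z_{s_j}|\ge\lambda$ for all $j$. The jump count in [MSW1] also requires $s_{j+1}=t_j$, so it is at most ours.

**Theorem 1.** *Let $1<p<\infty$ and $2<r<\infty$. For every $d\ge1$, every $f\in\ell^p(\mathbb Z^d)$, every finite increasing sequence $I$ in $(0,\infty)$ and every $\lambda>0$,*

$$\big\|\sup_{t>0}|G_tf|\big\|_p\le \frac p{p-1}\|f\|_p,\tag{1}$$

$$\big\|V^r(G_tf:t>0)\big\|_p\le C_{p,r}\|f\|_p,\tag{2}$$

$$\big\|O_I(G_tf:t>0)\big\|_p\le C_p\|f\|_p,\tag{3}$$

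$$\big\|\lambda N_\lambda(G_tf:t>0)^{1/2}\big\|_p\le C_p\|f\|_p.\tag{4}$$

Here and below, constants depend only on their subscripts and may change from line to line.

### Previous work

With an unspecified constant $C_p$ in (1), this is the main theorem of Mirek, Szarek and Wróbel [MSW1, Theorem 1.1]. The difficulty is that $(G_t)$ is not a semigroup. Their proof combines four ingredients:

- dimension-free bounds for the Fourier transform of $g_t$ and all its $t$-derivatives, proved separately for small and large $t$;
- fractional integration and Stein's complex interpolation;
- Littlewood–Paley, jump and oscillation inequalities for the discrete heat semigroup [St, MSZ1, JR];
- the bootstrapping theorems of [MSZ2] for long and short jumps.

The interpolation step was later refined in [MSW2], in work on cubes. The maximal inequality is quoted as an input in the recent dimension-free theorems for discrete Euclidean balls [JS, HNW]. I know of no other proof of the theorem.

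### What is new

We replace this argument by an exact comparison with martingales. By a *reverse martingale* we mean a vector
$$M=(M_1,\dots,M_m)=(E_1F,\dots,E_mF),$$
where $F$ is a complex function on a finite probability space and the $E_k$ are the conditional expectations with respect to $\sigma$-algebras $\mathcal F_1\supseteq\dots\supseteq\mathcal F_m$.

**Theorem 2.** *Let $\Phi:\mathbb C^m\to[0,\infty)$ be convex and let $\Psi:\mathbb C\to[0,\infty)$ be any function. Suppose that $\mathbb E\,\Phi(M)\le\mathbb E\,\Psi(F)$ for every reverse martingale. Then for all $d\ge 1$, all $0<t_1<\dots<t_m$ and all bounded $f:\mathbb Z^d\to\mathbb C$,*
$$
\sum_{x\in\mathbb Z^d}\Phi\big(G_{t_1}f(x),\dots,G_{t_m}f(x)\big)\le\sum_{x\in\mathbb Z^d}\Psi(f(x)).
$$

To my knowledge, Theorem 2, the resulting proof of Theorem 1, the upper bound $p/(p-1)$ in (1), and the endpoint estimate in Section 4 are new.

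The proof of Theorem 1 occupies Sections 2 and 3. It quotes only Jacobi's triple product and classical martingale inequalities. It needs no multiplier estimates, no interpolation and no splitting of the range of $t$. The use of martingales is not an added cost, since the semigroup jump inequality used in [MSW1] is itself derived from the martingale one.

Three ideas are borrowed. Probabilistic readings of the triple product are known; see [Ke, SV]. Step 2 below is an explicit case of Rota's dilation [Ro], which Stein [St] applied to semigroups. Replacing the jump count by a convex quantity follows [PX, MSZ1]. The observation that connects them is the monotone coupling in Step 1.

## 2. Proof of Theorem 2

Let $\Lambda=\{1,\dots,d\}\times\{1,2,\dots\}$. For $\alpha=(j,n)\in\Lambda$, let $v_\alpha$ be the $j$-th standard basis vector of $\mathbb Z^d$. Let $\varepsilon_\alpha,\varepsilon'_\alpha$ ($\alpha\in\Lambda$) be independent and uniform on $\{0,1\}$. For a finite set $S\subset\Lambda$, define the lazy random walk operator
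$$
K_Sf(x)=\mathbb E\, f\Big(x+\sum_{\alpha\in S}(\varepsilon'_\alpha-\varepsilon_\alpha)v_\alpha\Big).
$$

### Step 1. The Gaussian is an average of lazy walks

We construct random finite sets $S(t)\subset\Lambda$, increasing in $t$, such that
$$
G_tf(x)=\mathbb E\,K_{S(t)}f(x).\tag{5}
$$

Put $q=e^{-\pi/t}$. Jacobi's triple product [HW, Theorem 352] states that, for $w\ne0$,
$$
\sum_{k\in\mathbb Z}q^{k^2}w^k=\prod_{n\ge1}(1-q^{2n})(1+q^{2n-1}w)(1+q^{2n-1}w^{-1}).
$$
For $w=e^{2\pi i\theta}$ we have $(1+\rho w)(1+\rho w^{-1})=(1-\rho)^2+4\rho\cos^2\pi\theta$. Divide the triple product by its value at $w=1$ and multiply over the $d$ coordinates. For $\xi\in\mathbb R^d$ this gives
$$
\sum_{k\in\mathbb Z^d}g_t(k)e^{2\pi i k\cdot\xi}
=\prod_{(j,n)\in\Lambda}\big(1-a_n(t)+a_n(t)\cos^2\pi\xi_j\big),
\qquad
a_n(t)=\frac{4q^{2n-1}}{(1+q^{2n-1})^2}.\tag{6}
$$
The function $4\rho/(1+\rho)^2$ increases from $0$ to $1$ on $[0,1]$. Hence $a_n(t)$ lies in $(0,1)$ and increases with $t$. Also $\sum_na_n(t)<\infty$.

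Take independent variables $U_\alpha$, uniform on $(0,1)$ and independent of $\varepsilon,\varepsilon'$. Set
$$
S(t)=\{(j,n)\in\Lambda:\ U_{(j,n)}\le a_n(t)\}.
$$
These sets increase with $t$. They are almost surely finite, because $\mathbb E|S(t)|=d\sum_na_n(t)<\infty$.

The random vector
$$
\sum_{\alpha\in\Lambda}\mathbf 1_{\{\alpha\in S(t)\}}(\varepsilon'_\alpha-\varepsilon_\alpha)v_\alpha
$$
has independent summands, and $\mathbb E\,e^{2\pi i\theta(\varepsilon'_\alpha-\varepsilon_\alpha)}=\cos^2\pi\theta$. Its characteristic function is therefore the product in (6), so its law is $g_t$. Since $g_t$ is even, (5) follows.

### Step 2. Nested lazy walks are averages of a martingale

Fix finite sets $S_1\subseteq\dots\subseteq S_m=S$ in $\Lambda$. We show that
$$
\sum_x\Phi\big(K_{S_1}f(x),\dots,K_{S_m}f(x)\big)\le\sum_x\Psi(f(x)).\tag{7}
$$

Give the cube $\{0,1\}^S$ the uniform measure, and write $\sigma(\varepsilon)=\sum_{\alpha\in S}\varepsilon_\alpha v_\alpha$. For $y\in\mathbb Z^d$, let $F^y(\varepsilon)=f(y+\sigma(\varepsilon))$. Let $M^y_k$ be the average of $F^y$ over the coordinates in $S_k$, that is,
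$$
M_k^y(\varepsilon)=\mathbb E_{\varepsilon'}\,f\Big(y+\sigma(\varepsilon)+\sum_{\alpha\in S_k}(\varepsilon'_\alpha-\varepsilon_\alpha)v_\alpha\Big).
$$
This is the conditional expectation of $F^y$ given the coordinates outside $S_k$. Since the sets $S_k$ increase, $M^y=(M^y_1,\dots,M^y_m)$ is a reverse martingale for each fixed $y$.

Substituting $y=x-\sigma(\varepsilon)$ and averaging over $\varepsilon$ gives
$$
K_{S_k}f(x)=\mathbb E_\varepsilon\,M_k^{x-\sigma(\varepsilon)}(\varepsilon),\qquad k=1,\dots,m.
$$
Apply Jensen's inequality, and then change the summation variable for each fixed $\varepsilon$. The left side of (7) is at most
$$
\mathbb E_\varepsilon\sum_x\Phi\big(M^{x-\sigma(\varepsilon)}(\varepsilon)\big)
=\sum_y\mathbb E\,\Phi(M^y)
\le\sum_y\mathbb E\,\Psi(F^y)
=\sum_x\Psi(f(x)).
$$
This proves (7).

### Conclusion

By (5) and Jensen's inequality,
$$
\sum_x\Phi\big(G_{t_1}f(x),\dots,G_{t_m}f(x)\big)
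\le\mathbb E\sum_x\Phi\big(K_{S(t_1)}f(x),\dots,K_{S(t_m)}f(x)\big).
$$
Almost surely the sets $S(t_1)\subseteq\dots\subseteq S(t_m)$ are finite, so (7) bounds the right side by $\sum_x\Psi(f(x))$. $\qquad\blacksquare$

## 3. Proof of Theorem 1

We quote four classical inequalities. They hold for $1<p<\infty$, $r>2$, every reverse martingale $M=(E_kF)$, and any functions $h_j$ on the same probability space:

$$\big\|\max_k|M_k|\big\|_p\le \frac p{p-1}\|F\|_p,\tag{D}$$

$$\|V^r(M)\|_p\le C_{p,r}\|F\|_p,\tag{L}$$

$$\Big\|\Big(\sum_k|M_{k+1}-M_k|^2\Big)^{1/2}\Big\|_p\le C_p\|F\|_p,\tag{B}$$

$$\Big\|\Big(\sum_j\max_k|E_kh_j|^2\Big)^{1/2}\Big\|_p\le C_p\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_p.\tag{FS}$$

These are the inequalities of Doob [Do], Lépingle [Lé] and Burkholder [Bu], and the martingale form of the Fefferman–Stein inequality ([FS]; see [HNVW, §3.2]). None of them depends on the direction of time.

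It suffices to prove (1)–(4) with $t$ restricted to a finite set $T=\{t_1<\dots<t_m\}$, with constants independent of $T$. In (3) we take $T$ to contain $I$. Indeed, at each point $x$ the four quantities increase with $T$, and their suprema over $T$ are the unrestricted quantities. Since $\mathbb Z^d$ is countable, one increasing sequence of sets $T$ serves for all $x$, and monotone convergence applies.

In each case we use Theorem 2 with $\Psi(w)$ a constant multiple of $|w|^p$.

### Maximal function and variation

The functions $\Phi(z)=\max_k|z_k|^p$ and $\Phi(z)=V^r(z)^p$ are $p$-th powers of seminorms, hence convex. So (D) gives (1), and (L) gives (2).

### Oscillation

Write $I_j=t_{k_j}$ and consider the seminorm
$$O(z)=\Big(\sum_j\max_{k_j\le k<k_{j+1}}|z_k-z_{k_j}|^2\Big)^{1/2}.$$
Theorem 2 with $\Phi=O^p$ reduces (3) to the martingale inequality $\|O(M)\|_p\le C_p\|F\|_p$. This inequality goes back to [JKRW], and we recall a proof.

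Put $h_j=M_{k_j}-M_{k_{j+1}}$. For $k_j\le k<k_{j+1}$ we have $E_kh_j=M_k-M_{k_{j+1}}$, and so $M_k-M_{k_j}=E_kh_j-E_{k_j}h_j$. Therefore
$$O(M)\le2\Big(\sum_j\max_k|E_kh_j|^2\Big)^{1/2}.$$
Now apply (FS), and then apply (B) to the reverse martingale $(M_{k_j})_j$.

### Jumps

We first recall the proof of the martingale jump inequality of Pisier–Xu [PX] and Bourgain [Bo]:
$$
\|\lambda N_\lambda(M)^{1/2}\|_p\le C_p\|F\|_p.\tag{8}
$$
Reversing time does not change $N_\lambda$, so we may take $M$ to be a forward martingale. Let $\tau_0=1$. Let $\tau_j$ be the first $k>\tau_{j-1}$ with $|M_k-M_{\tau_{j-1}}|\ge\lambda/2$, or $m$ if there is none.

Suppose that $k<l$ and $|M_l-M_k|\ge\lambda$. Choose $j$ with $\tau_{j-1}\le k<\tau_j$. Then $|M_k-M_{\tau_{j-1}}|<\lambda/2$, so $|M_l-M_{\tau_{j-1}}|>\lambda/2$. Hence $\tau_j\in(k,l]$ and $|M_{\tau_j}-M_{\tau_{j-1}}|\ge\lambda/2$. Disjoint intervals $(k,l]$ give different $j$, so
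$$\lambda^2N_\lambda(M)\le4\sum_j|M_{\tau_j}-M_{\tau_{j-1}}|^2.$$
By optional sampling, $M_{\tau_j}=\mathbb E[F\mid\mathcal F_{\tau_j}]$ is a martingale in $j$. So (B) gives (8).

The function $N_\lambda^{p/2}$ is not convex, so we use a convex majorant. Let $s=\max(1,2/p)$, so that $1\le s<2$ and $sp/2\ge1$. For $z\in\mathbb C^m$ put
$$
W(z)=\max_{n,\ k_0<\dots<k_n}\Big(\sum_{j=1}^n\big(|z_{k_j}-z_{k_{j-1}}|-1\big)_+^{\,s}\Big)^{1/s}.
$$
This is a maximum of $\ell^s$ norms of nonnegative convex functions. Hence $W$ is convex, and so is $\Phi=W^{sp/2}$. Moreover,
$$
N_2(z)\le W(z)^s\le\sum_{l\ge0}2^{(l+1)s}N_{2^l}(z).\tag{9}
$$
The first inequality holds because each increment of size at least $2$ contributes at least $1$. For the second, increments of size less than $1$ contribute nothing, and at most $N_{2^l}(z)$ increments have size in $[2^l,2^{l+1})$.

Take square roots in (9) and use (8). Since $s<2$,
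$$
\big(\mathbb E\,\Phi(M)\big)^{1/p}=\|W(M)^{s/2}\|_p
\le\sum_{l\ge0}2^{(l+1)s/2}\,2^{-l}\,\big\|2^lN_{2^l}(M)^{1/2}\big\|_p
\le C_p\|F\|_p .
$$
By (9) we also have $N_2^{p/2}\le\Phi$. Theorem 2 therefore gives
$$\|N_2(G_tf:t\in T)^{1/2}\|_p\le C_p\|f\|_p.$$
Replacing $f$ by $2f/\lambda$ proves (4). This completes the proof of Theorem 1. $\qquad\blacksquare$

## 4. Two complements

Nothing in this section is needed for Theorem 1. Write $G_*f=\sup_{t>0}|G_tf|$.

**Corollary 3.** *For every $d\ge1$ and $1<p<\infty$, the norm of $G_*$ on $\ell^p(\mathbb Z^d)$ equals $p/(p-1)$.*

*Proof.* Call this norm $A$. By (1), $A\le p/(p-1)$. Let
$$H_t\varphi(x)=t^{-d/2}\int_{\mathbb R^d}e^{-\pi|x-y|^2/t}\varphi(y)\,dy,\qquad H_*\varphi=\sup_{t>0}|H_t\varphi|.$$
Ciccone, Hormozi, Madrid, Niksiński and Wróbel proved that the heat maximal operator $H_*$ has norm $p/(p-1)$ on $L^p(\mathbb R^d)$ [CHMNW, Corollary 4.1(a)].

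For $\varphi\in C_c(\mathbb R^d)$ and a positive integer $L$, put $f_L(n)=\varphi(n/L)$. By convergence of Riemann sums, as $L\to\infty$,
$$L^{-d}\|f_L\|_p^p\to\|\varphi\|_p^p,\qquad G_{L^2t}f_L(\lfloor Lx\rfloor)\to H_t\varphi(x)$$
for all $x$ and $t$, where the floor is taken coordinatewise. Fatou's lemma gives
$$\|H_*\varphi\|_p^p\le\liminf_{L\to\infty}L^{-d}\|G_*f_L\|_p^p\le A^p\|\varphi\|_p^p.$$
Since $C_c(\mathbb R^d)$ is dense in $L^p(\mathbb R^d)$, we get $A\ge p/(p-1)$. $\blacksquare$

**Corollary 4.** *For every $d\ge1$, every bounded $f$ and every $\lambda>0$,*
$$
\#\{x\in\mathbb Z^d:G_*f(x)>3\lambda\}\le2\sum_x\frac{|f(x)|}\lambda\log^+\frac{|f(x)|}\lambda .
$$

*Proof.* We may take $\lambda=1$. Doob's weak type inequality, applied to $F\mathbf 1_{\{|F|>u/2\}}$, gives
$$\mathbb P\big(\max_k|M_k|>u\big)\le\frac2u\,\mathbb E\big[|F|\mathbf 1_{\{|F|>u/2\}}\big].$$
Integrating over $u>2$ shows that the hypothesis of Theorem 2 holds with $\Phi(z)=(\max_k|z_k|-2)_+$ and $\Psi(w)=2|w|\log^+|w|$. Letting the finite set of times increase, we obtain
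$$\sum_x(G_*f(x)-2)_+\le2\sum_x|f(x)|\log^+|f(x)|.$$
Each $x$ with $G_*f(x)>3$ contributes at least $1$ to the left side. $\blacksquare$
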